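# Stability of the Stokes problem in arbitrarily perforated two-dimensional domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of the Stokes problem with no-slip condition along an arbitrary sequence of open subsets of a bounded planar region. Along a subsequence, the Dirichlet Laplacians always converge to $-\Delta+\mu$ for some capacitary measure $\mu$. We prove that the Stokes problems then converge to Brinkman's system with the scalar friction coefficient $2\mu$. The same law holds for the Navier–Stokes equations.

**Contents.** 1. Introduction. 2. Notation and preliminaries. 3. Conjugates and their properties. 4. The stability results relative to problem (1.1).

## 1. Introduction

Let $D\subset\mathbb R^2$ be a bounded open set, let $(\Omega_h)$ be a sequence of open subsets of $D$, and let $f\in H^{-1}(D,\mathbb R^2)$. We regard $K_h:=\mathbb R^2\setminus\Omega_h$ as a system of obstacles and consider the problem
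$$-\Delta u_h+\nabla p_h=f,\quad \operatorname{div}u_h=0\ \text{ in }\Omega_h,\qquad u_h=0\ \text{ on }\partial\Omega_h. \tag{1.1}$$

We want to find all the possible limits of (1.1), assuming nothing about the number, size, shape or position of the obstacles. For the Laplace equation the answer is due to Dal Maso and Mosco [6]. Along a subsequence, the solutions of $-\Delta v_h=g$ in $H^1_0(\Omega_h)$ converge for every $g$ to the solution of $-\Delta v+\mu v=g$, where $\mu$ is a possibly infinite measure which vanishes on sets of zero capacity. We show that, along the same subsequence, $u_h$ converges to the solution of
$$-\Delta u+2\mu\,u+\nabla p=f,\qquad \operatorname{div}u=0. \tag{1.2}$$
In particular, no planar arrangement of obstacles can produce an anisotropic or nonlocal friction term.

Systems of the type (1.2) were proposed by Brinkman [2] for the flow through a swarm of particles. Their rigorous derivation goes back to Marchenko and Khruslov [14] and to Allaire [1]. For periodic holes of critical size in the plane, Allaire found a multiple of the identity, independent of the shape of the holes. It is twice the term found by Cioranescu and Murat [4] for the Laplacian. Later works, such as [10] and [12] in higher dimensions, treat non-periodic or random balls under separation or moment conditions. At the other extreme, Šverák [17] proved that no new term appears for the planar Laplacian if the number of obstacles is bounded, and observed that stream functions are the natural tool for solenoidal fields in such domains.

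For elliptic systems without a constraint, a compactness theorem for arbitrary domains is available [7]. For the Stokes system we know of no earlier result which identifies the limit without assumptions on the obstacles. The difficulty is that cut-off functions destroy incompressibility, while the divergence equation, which is normally used to restore it, has no uniform estimates in $\Omega_h$.

Our use of conjugate functions follows the work of Ebobisse and Ponsiglione [11] on the stability of cracks. They enlarge the cracks, joining their components by curves of negligible cost. They then argue with conjugate functions, which are constant on the connected components of the enlarged set, and return to the original cracks through a one-sided inequality.

Our construction also involves an enlargement, whose cost is measured by capacity. Inside a small square we join the obstacles by all the straight lines of a given direction which meet them. This costs nothing, since projections do not increase logarithmic capacity. Averaging over the directions gives conjugates which are locally constant near $K_h$ and whose energy is at most twice the capacity (Lemma 3.1). Where the obstacles are too dense for this, we remove the streamlines which reach them (Lemma 3.2). The lower bound, which shows that nothing has been lost, comes from Delort's cancellation lemma [9] (Proposition 4.1).

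The main results are Theorems 4.3 and 4.4. They are specific to the plane: in dimension three the limit depends on the shape of the holes already in the periodic case [1], and we do not treat it.

## 2. Notation and preliminaries

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^2)$ and $v_B$ for the mean of $v$ on $B$. For a square $Q$, the concentric square $t$ times as large is denoted by $tQ$. Functions of $H^1_0(\Omega)$ are extended by zero. Unless otherwise stated, $C$ is an absolute constant.

### 2.1. Capacity

For a compact subset $E$ of an open disc $B$ we set
$$\operatorname{cap}(E,B):=\inf\{\|\nabla\varphi\|^2:\ \varphi\in H^1_0(B),\ \varphi\ge1\text{ q.e. on }E\},$$
where q.e. means up to a set of zero capacity. This quantity is continuous along decreasing sequences of compact sets. If $G$ is the Green function of $B$, every probability measure $\nu$ on $E$ satisfies $\iint G\,d\nu\,d\nu\ge1/\operatorname{cap}(E,B)$. The potential of the logarithmic equilibrium measure of $E$ is constant in the interior of $E$, where it equals the energy of that measure [15].

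Sobolev functions are identified with their quasi-continuous representatives. These are q.e. the limits of their means on discs, and are absolutely continuous on almost every circle with a given centre.

### 2.2. $\gamma$-convergence

Let $\mathcal M_0(D)$ be the class of nonnegative Borel measures on $D$, possibly infinite, which vanish on sets of zero capacity. We set $X_\mu:=H^1_0(D)\cap L^2(\mu)$.

**Definition 2.1.** The sequence $(\Omega_h)$ *$\gamma$-converges* to $\mu\in\mathcal M_0(D)$ if the following two conditions hold.

($\gamma$1) If $v_h\in H^1_0(\Omega_h)$ and $v_h\rightharpoonup v$ in $H^1_0(D)$, possibly only along a subsequence, then $\int v^2d\mu\le\liminf\|\nabla(v_h-v)\|^2$.

($\gamma$2) Every $v\in X_\mu$ is the weak limit of a sequence $v_h\in H^1_0(\Omega_h)$ such that $\|\nabla(v_h-v)\|^2\to\int v^2d\mu$. We call $(v_h)$ a *recovery sequence*.

This is equivalent to the convergence of the scalar problems described in the Introduction. The following facts are proved in [6] and [5].

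**Theorem 2.2.**

(i) *Every sequence of open subsets of $D$ has a $\gamma$-convergent subsequence, and every $\mu\in\mathcal M_0(D)$ is a $\gamma$-limit.*

(ii) *Assume that $\Omega_h$ $\gamma$-converges to $\mu$, and let $w_h\in H^1_0(\Omega_h)$ solve $-\Delta w_h=1$ in $\Omega_h$. Then $\Delta w_h\ge-1_D$ in $\mathbb R^2$, and $(w_h)$ is a recovery sequence for its weak limit $w$. The set $\{w\varphi:\varphi\in C_c^\infty(D)\}$ is dense in $X_\mu$.*

From now on we assume that $\Omega_h$ $\gamma$-converges to $\mu$.

**Lemma 2.3.** *Let $(v_h)$ be a recovery sequence for $v\in X_\mu$. If $z_h\in H^1_0(\Omega_h)$ and $z_h\rightharpoonup z$, then*
$$\int\nabla(v_h-v)\cdot\nabla(z_h-z)\,dx\to\int vz\,d\mu. \tag{2.1}$$
*Moreover, for every $\zeta\in C_c^\infty(\mathbb R^2)$ and $g\in H^1_{loc}(\mathbb R^2)$,*
$$\int\zeta|\nabla(v_h-v)|^2dx\to\int\zeta v^2d\mu,\qquad \big\|\nabla\big(\zeta(g\pm(v_h-v))\big)\big\|^2\to\|\nabla(\zeta g)\|^2+\int\zeta^2v^2d\mu. \tag{2.2}$$
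*In particular, $(\zeta v_h)$ is a recovery sequence for $\zeta v$.*

*Proof.* Let $l$ be a limit point of the left-hand side of (2.1), and let $M:=\sup_h\|\nabla(z_h-z)\|^2$. Condition ($\gamma$1) for $v_h+tz_h$ gives
$$\int(v+tz)^2d\mu\le\int v^2d\mu+2tl+t^2M\qquad\text{for every }t\in\mathbb R.$$
Hence $l=\int vz\,d\mu$. Choosing $z_h=\zeta v_h$ and using Rellich's theorem, we get the first limit in (2.2). The second follows by expanding the square. ∎

The next lemma is a form of Delort's theorem [9]. We recall its proof, following [16].

**Lemma 2.4.** *For every $\zeta\in C_c^\infty(\mathbb R^2)$ and $i,j\in\{1,2\}$,*
$$\int\zeta\,\partial_i(w_h-w)\,\partial_j(w_h-w)\,dx\to\frac{\delta_{ij}}2\int\zeta w^2d\mu .$$

*Proof.* By (2.2) it is enough to prove that $\int\zeta\,(\partial_z(w_h-w))^2dx\to0$, where $\partial_z$ is the complex derivative. The positive measures $\nu_h:=1_D+\Delta w_h$ have mass $|D|$ and converge weakly* to $\nu:=1_D+\Delta w$. They all belong to $H^{-1}$, and so does $\nu$. Hence they have finite logarithmic energy and no atoms.

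Since $4\pi\,\partial_z(w_h-w)=z^{-1}*(\nu_h-\nu)$, Fubini's theorem gives
$$16\pi^2\int\zeta\,(\partial_z(w_h-w))^2dx=\iint\frac{\Gamma(x)-\Gamma(y)}{x-y}\,d(\nu_h-\nu)(x)\,d(\nu_h-\nu)(y),$$
where $\Gamma(x):=\int\zeta(z)(z-x)^{-1}dz$ is smooth. The kernel is bounded. It is continuous off the diagonal, which is negligible for $\nu\otimes\nu$. Therefore the four products obtained by expanding the right-hand side have the same limit, and they cancel. ∎

### 2.3. The Stokes and Brinkman problems

Let $\mathcal V(\Omega_h)$ be the space of divergence-free fields in $C_c^\infty(\Omega_h,\mathbb R^2)$. Let $V_h$ be any closed space with
$$\mathcal V(\Omega_h)\subset V_h\subset\{v\in H^1_0(\Omega_h,\mathbb R^2):\operatorname{div}v=0\}.$$
This covers both of the usual weak formulations. The solution of (1.1) is the unique $u_h\in V_h$ such that
$$\int\nabla u_h:\nabla v\,dx=\langle f,v\rangle\qquad\forall v\in V_h. \tag{2.3}$$
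We set $V_\mu:=\{v\in X_\mu\times X_\mu:\operatorname{div}v=0\}$. The solution of (1.2) is the unique $u\in V_\mu$ such that
$$a_\mu(u,v):=\int\nabla u:\nabla v\,dx+2\int u\cdot v\,d\mu=\langle f,v\rangle\qquad\forall v\in V_\mu. \tag{2.4}$$

### 2.4. A scale function adapted to $\mu$

For $v\in X_\mu$, scalar or vector-valued, let $e_v$ be the finite measure $|\nabla v|^2dx+|v|^2\mu$. It has no atoms. For $B=B(x,r)$ we define
$$m(x,r):=\inf\{e_v(B):\ v\in X_\mu,\ v_B=1\},\qquad\inf\emptyset:=+\infty .$$
Thus $m(x,r)|v_B|^2\le e_v(B)$ for every $v\in X_\mu$.

**Lemma 2.5.** *Given $\Lambda>0$ and $\kappa_0>0$, there exist $\kappa_1>0$ and a $1$-Lipschitz function $\sigma:\mathbb R^2\to[0,2\Lambda]$ with the following properties:*

(a) *if $\sigma(x)>0$, then $m(x,s)\le\kappa_0$ for some $s\in[\sigma(x)/2,\sigma(x)]$;*

(b) *if $r>0$ and $\sigma(x)\le r\le\Lambda$, then $m(x,4r)>\kappa_1$.*

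*Moreover, $\sigma=0$ at all points whose distance from $D$ exceeds $2\Lambda$.*

*Proof.* We call a disc $B(y,R)$ admissible if $R\le2\Lambda$ and $m(z,R-|z-y|)\le\kappa_0$ for every $z\in B(y,R)$. Let $\sigma(x)$ be the supremum of $(R-|x-y|)^+$ over all admissible discs, with $\sigma=0$ if there are none. Then $\sigma$ is $1$-Lipschitz and (a) holds. The last assertion follows because $m=+\infty$ for discs disjoint from $D$.

To prove (b), assume that $r\le\Lambda$ and $m(x,4r)\le\kappa_1$. Put $B:=B(x,4r)$ and choose $v\in X_\mu$ with $v_B=1$ and $e_v(B)\le2\kappa_1$. By the Poincaré inequality and Fubini's theorem, there is $R\in(r,2r)$ such that $|v-1|\le C\sqrt{\kappa_1}$ on $\partial B(x,R)$.

Let $z\in B(x,R)$ and $s:=R-|z-x|$. We claim that
$$|v_{B(z,s)}-1|\le C\sqrt{\kappa_1}.$$
For $s\ge R/2$ this follows from the Poincaré inequality in $B$. For $s<R/2$, each circle $\partial B(z,t)$ with $s<t<2s$ lies in $B$ and meets $\partial B(x,R)$. So for almost every such $t$,
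$$\sup_{\partial B(z,t)}|v-1|\le C\sqrt{\kappa_1}+\int_{\partial B(z,t)}|\nabla v|\,d\mathcal H^1.$$
Averaging in $t$ and applying the Poincaré inequality in $B(z,2s)$ proves the claim.

If $\kappa_1$ is small, the claim gives $m(z,s)\le8\kappa_1\le\kappa_0$. Hence $B(x,R)$ is admissible and $\sigma(x)\ge R>r$. ∎

We set $Z:=\{\sigma=0\}$. The next proof uses the weights of Wannebo [19]. For related Hardy inequalities with a capacitary distance, see [3].

**Lemma 2.6.** *Every $v\in X_\mu$ vanishes q.e. on $Z$ and satisfies $e_v(Z)=0$ and $\int_{\{\sigma>0\}}v^2\sigma^{-2}dx<\infty$.*

*Proof.* Here $C$ depends on $\kappa_1$. If $x\in Z$, then (b) gives $|v_{B(x,4r)}|^2\le Ce_v(B(x,4r))\to0$ as $r\to0$. So $v=0$ q.e. on $Z$, whence $e_v(Z)=0$.

For $z\in X_\mu$ and $r\le\Lambda$, property (b), the Poincaré inequality and a covering of bounded overlap give
$$\int_{\{\sigma\le r\}}z^2dx\le Cr^2e_z(\{\sigma<5r\}).$$
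Let $0<\beta<1$, $0<\tau<\Lambda$ and $s:=\min\{\max\{\sigma,\tau\},\Lambda\}$. We multiply by $r^{-3-\beta}$ and integrate over $r\in(\tau,\Lambda)$, obtaining
$$\int z^2\big(s^{-2-\beta}-\Lambda^{-2-\beta}\big)dx\le\frac C\beta\int s^{-\beta}de_z .$$
With $z=s^{\beta/2}v$ this yields
$$\int\frac{v^2}{s^2}dx\le\frac{\|v\|^2}{\Lambda^2}+\frac C\beta\,e_v(\mathbb R^2)+C\beta\int\frac{v^2}{s^2}dx .$$
We choose $\beta$ small, absorb the last term, and let $\tau\to0$. ∎

## 3. Conjugates and their properties

Every $u\in V_\mu$ can be written as $u=\nabla^\perp\psi:=(-\partial_2\psi,\partial_1\psi)$, with $\psi\in H^2_{loc}(\mathbb R^2)$ continuous and constant outside a large disc. We call $\psi$ a *conjugate* of $u$. Conversely, let $\psi\in H^2_{loc}(\mathbb R^2)$ be locally constant near $K_h$. Then $\nabla^\perp\psi$ has compact support in $\Omega_h$,, and by mollification it is a strong $H^1$ limit of fields in $\mathcal V(\Omega_h)$.

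Being locally constant near a set is preserved by sums, products and composition on the left. So the essential step is to make the coordinate functions locally constant at the least possible cost.

**Lemma 3.1.** *Let $B$ be a disc of radius $r$, let $E\subset B$ be compact, and let $\kappa>\operatorname{cap}(E,B)$. There is a Lipschitz map $\Xi:\mathbb R^2\to\mathbb R^2$ such that $x\mapsto x-\Xi(x)$ is locally constant near $E$,*
$$\|\nabla\Xi\|_{L^\infty}\le C,\qquad\|\Xi\|_{L^\infty}+\|\nabla\Xi\|_{L^2(B)}\le C\kappa r, \tag{3.1}$$
*and*
$$\|\nabla^2(a\cdot\Xi)\|^2\le2\kappa|a|^2\qquad\forall a\in\mathbb R^2. \tag{3.2}$$

*Proof.* By scaling we may take $B=B(0,1)$, and we may assume $E\neq\emptyset$. Let $E'\subset B$ be a compact neighbourhood of $E$ with $\operatorname{cap}(E',B)<\kappa$, and let $\nu$ be its logarithmic equilibrium measure. Since $2\pi G(x,y)\le\log(2/|x-y|)$, the facts in Section 2.1 give
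$$\frac\kappa{2\pi}\int\log\frac2{|x-y|}\,d\nu(y)\ge1\qquad\forall x\in\operatorname{int}E'. \tag{3.3}$$

For $\theta\in S^1$, let $\nu_\theta$ be the image of $\nu$ under the map $y\mapsto(y\cdot\theta,0)$. With $T(s):=\min\{s^+,1\}$, define
$$W_\theta(\xi):=\frac\kappa{2\pi}\int\log\frac2{|\xi-\eta|}\,d\nu_\theta(\eta),\qquad k_\theta(t):=T(W_\theta(t,0)).$$
Then $k_\theta$ is supported in $[-3,3]$ and $k_{-\theta}(-t)=k_\theta(t)$. Minkowski's inequality gives $\|k_\theta\|_{L^2(\mathbb R)}\le C\kappa$. Projections decrease distances, so (3.3) implies
$$k_\theta(x\cdot\theta)=1\qquad\forall x\in\operatorname{int}E',\ \forall\theta\in S^1. \tag{3.4}$$
In other words, $k_\theta(x\cdot\theta)=1$ on every line orthogonal to $\theta$ which meets $\operatorname{int}E'$.

Let $W^\varepsilon$ be radial mollifications of the superharmonic function $W_\theta$. They converge to $W_\theta$ at every point. The function $T(W^\varepsilon)$ has compact support, and $-\Delta W^\varepsilon$ is nonnegative with mass $\kappa$. Therefore
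$$\|\nabla T(W^\varepsilon)\|^2=\int T(W^\varepsilon)(-\Delta W^\varepsilon)\,dx\le\kappa .$$
Put $\hat k(s):=\int k(t)e^{-ist}dt$. The harmonic extension to the two half-planes of a real function $k$ on the axis has energy $\frac2\pi\int_0^\infty s|\hat k|^2ds$, and this is the least energy of any extension. By Fatou's lemma,
$$\int_0^\infty s|\hat k_\theta(s)|^2ds\le\frac\pi2\,\kappa. \tag{3.5}$$

We now define
$$\Xi(x):=\frac1\pi\int_{S^1}\theta\int_0^{x\cdot\theta}k_\theta(t)\,dt\,d\theta,\qquad\text{so that}\qquad\nabla\Xi(x)=\frac1\pi\int_{S^1}\theta\otimes\theta\;k_\theta(x\cdot\theta)\,d\theta .$$
By (3.4), $\nabla\Xi$ is the identity matrix in $\operatorname{int}E'$. The bounds on $k_\theta$ give (3.1).

By the Fourier slice theorem, the Fourier transform of $\nabla(a\cdot\Xi)$ at the point $s\theta$, with $s>0$, equals $4\,\theta\,(\theta\cdot a)\,\hat k_\theta(s)/s$. Plancherel's formula and (3.5) yield
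$$\|\nabla^2(a\cdot\Xi)\|^2=\frac4{\pi^2}\int_{S^1}(\theta\cdot a)^2\int_0^\infty s|\hat k_\theta(s)|^2ds\,d\theta\le2\kappa|a|^2.\qquad∎$$

Lemma 3.1 is of no use near $Z$, where the obstacles are dense at every small scale. There we use a Sard-type property of the conjugate. Arguments of this kind are used by Del Nin and Wu [8] for a fixed obstacle.

**Lemma 3.2.** *Let $\psi$ be a conjugate of $u\in V_\mu$ and let $\varepsilon>0$. There is a continuous function $\psi'\in H^1_{loc}(\mathbb R^2)$, locally constant near $Z$, such that*
$$\int_{\{\sigma>0\}}|\nabla(\psi-\psi')|^2\sigma^{-2}dx<\varepsilon .$$

*Proof.* We first show that $\psi(Z)$ has measure zero. Let $\overline B_0$ be a disc outside which $\psi$ is constant. For small $r$, cover $Z\cap\overline B_0$ by $O(r^{-2})$ discs $B_i=B(x_i,4r)$ with centres in $Z$ and bounded overlap. The embedding of $H^2$ in $C^0$ and Lemma 2.5(b) give
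$$\operatorname{osc}_{B_i}\psi\le Cr\big(|u_{B_i}|+\|\nabla u\|_{L^2(B_i)}\big)\le C'r\,e_u(B_i)^{1/2},$$
where $C'$ depends on $\kappa_1$. Summing and using the Cauchy–Schwarz inequality, we get $|\psi(Z)|\le C''e_u(\{\sigma<4r\})^{1/2}$ with $C''$ independent of $r$. The right-hand side tends to zero by Lemma 2.6.

The compact sets $S_\tau:=\psi(\{\sigma\le\tau\})$ decrease to $\psi(Z)$ as $\tau\to0$. Let $g_\tau$ be a primitive of $1_{\mathbb R\setminus S_\tau}$ and put $\psi':=g_\tau(\psi)$. Then $\nabla\psi'=0$ a.e. on $\{\sigma\le\tau\}$, and
$$|\nabla(\psi-\psi')|=|u|\,1_{\{\psi\in S_\tau\}}\quad\text{a.e.}$$
The right-hand side tends to zero a.e., because $\nabla\psi=0$ a.e. on the preimage of a null set. Lemma 2.6 and dominated convergence show that a small $\tau$ has the required property. ∎

We now fix $u\in V_\mu$, its conjugate $\psi$, and three parameters $\delta\in(0,1/8)$, $\kappa_0\in(0,1)$ and $\ell\in(0,1)$. Let $\sigma$ be given by Lemma 2.5 with $\Lambda=100\ell$. We write $C_\delta$ for constants depending only on $\delta$.

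Consider a translate of the grid of closed squares of side $\ell$, together with all its dyadic subdivisions. A square $Q$ has centre $x_Q$ and side $\ell_Q$. Let $\mathcal Q$ be the family of maximal squares such that $100\ell_Q\le\sigma(x_Q)$. These squares have disjoint interiors and cover $\{\sigma>0\}$. By maximality and the bound $\sigma\le200\ell$, they satisfy $\sigma(x_Q)\le201\ell_Q$. We set
$$B_Q:=B(x_Q,10\ell_Q),\qquad Q^+:=(1+3\delta)Q,\qquad Q^{++}:=(1+4\delta)Q .$$
On $B_Q$ we have $90\ell_Q\le\sigma\le211\ell_Q$. Hence the discs $B_Q$ have bounded overlap, and $\ell_{Q'}\le2\ell_Q$ whenever $B_Q$ meets $B_{Q'}$.

The function $\sigma$ does not depend on the grid. A point $x$ can belong to $Q^{++}\setminus\operatorname{int}Q$ only if it is within $2\delta\ell_Q$ of a grid line of that generation, and at most two generations are possible for a given $x$. For a uniformly distributed translation this has probability at most $C\delta$. So we can choose the translation in such a way that
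$$\sum_{Q\in\mathcal Q}\int_{Q^{++}}|u|^2d\mu\le(1+C\delta)\int|u|^2d\mu. \tag{3.6}$$

Finally, we set
$$c_Q:=\limsup_{h\to\infty}\operatorname{cap}(K_h\cap Q^+,B_Q),\qquad\text{and claim that}\qquad c_Q\le C\kappa_0. \tag{3.7}$$
By Lemma 2.5(a), there are a disc $B=B(x_Q,s)$ with $50\ell_Q\le s\le201\ell_Q$ and a function $v\in X_\mu$ with $v_B=1$ and $e_v(B)\le2\kappa_0$. Let $(v_h)$ be a recovery sequence for $v$. Let $\zeta\in C_c^\infty(B_Q)$ be a standard cut-off function equal to $1$ on $2Q$. Then $\zeta(1-v_h)=1$ q.e. on $K_h\cap Q^+$. The claim follows from (2.2) and the Poincaré inequality in $B$.

**Lemma 3.3.** *There are $\Psi\in C^\infty(\mathbb R^2)$, with $\nabla\Psi$ compactly supported in $\{\sigma>0\}$, vectors $a_Q\in\mathbb R^2$ and numbers $b_Q\ge0$ such that*
$$\sup_{2Q}\big(|\nabla\Psi-a_Q|+\ell_Q|\nabla^2\Psi|+\ell_Q^2|\nabla^3\Psi|\big)\le Cb_Q\qquad\forall Q\in\mathcal Q. \tag{3.8}$$
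*As $\ell\to0$, with $\delta$ and $\kappa_0$ fixed, we have $\nabla\Psi\to\nabla\psi$ in $H^1(\mathbb R^2,\mathbb R^2)$ and*
$$\sum_Qb_Q^2\le C\|\nabla u\|^2+o(1), \tag{3.9}$$
$$\Big(\sum_Qc_Q|a_Q|^2\Big)^{1/2}\le(1+C\delta)\|u\|_{L^2(\mu)}+C\sqrt{\kappa_0}\,\|\nabla u\|+o(1). \tag{3.10}$$

*Proof. Step 1. Definition of $\Psi$.* Let $\psi'$ be given by Lemma 3.2 with $\varepsilon=\ell$. Choose $\rho\in C_c^\infty(B(0,1))$ such that $\rho*P=P$ for all polynomials of degree at most two, and put $\rho_t:=t^{-2}\rho(\cdot/t)$. Let $(\beta_Q)$ be a smooth partition of unity on $\{\sigma>0\}$, with $\operatorname{supp}\beta_Q\subset2Q$ and $|\nabla^k\beta_Q|\le C\ell_Q^{-k}$ for $k\le3$. The operator
$$Sg:=\sum_Q\beta_Q\,(\rho_{\ell_Q}*g)$$
reproduces quadratic polynomials. Subtracting $g_{B_Q}$ and using the Poincaré inequality, we find
$$\sup_{2Q}\sum_{k=1}^3\ell_Q^k|\nabla^kSg|\le C\|\nabla g\|_{L^2(B_Q)}. \tag{3.11}$$
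We define $\Psi:=S\psi'$ on $\{\sigma>0\}$ and $\Psi:=\psi'$ on $Z$. Since $\psi'$ is locally constant near $Z$ and $\ell_Q$ is comparable to $\sigma$ on $2Q$, we have $\Psi=\psi'$ near $Z$. So $\Psi$ is smooth, and its gradient has compact support in $\{\sigma>0\}$.

*Step 2. Local estimates.* Let $P_Q$ be the quadratic polynomial such that $\psi-P_Q$ and its derivatives up to order two have mean zero on $B_Q$. Set
$$a_Q:=\nabla P_Q(x_Q),\qquad g_Q:=\|\nabla u\|_{L^2(B_Q)},$$
$$\eta_Q:=\|\nabla^2(\psi-P_Q)\|_{L^2(B_Q)}+\ell_Q^{-1}\|\nabla(\psi-\psi')\|_{L^2(B_Q)},\qquad b_Q:=g_Q+\eta_Q .$$

We have $\sum_Q\eta_Q^2\to0$ as $\ell\to0$. For the second term in $\eta_Q$ this follows from the choice of $\psi'$. The first term is the $L^2$ oscillation of $\nabla^2\psi$ on $B_Q$, so it is enough to use the bounded overlap and the density of $C_c$ in $L^2$. This proves (3.9).

By (3.11) for $g=\psi'-P_Q$ and the Poincaré inequality,
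$$\sup_{2Q}\sum_{k=1}^3\ell_Q^{k-1}|\nabla^k(\Psi-P_Q)|\le C\eta_Q .$$
Since $\ell_Q|\nabla^2P_Q|\le Cg_Q$, this gives (3.8). It also gives $\|\nabla^2(\Psi-\psi)\|_{L^2(Q)}\le C\eta_Q$. Both Hessians vanish a.e. on $Z$, by Lemma 2.6, and both gradients are supported in a fixed disc. Hence $\nabla\Psi\to\nabla\psi$ in $H^1$.

*Step 3. Proof of (3.10).* Let $(v_h)$ be a recovery sequence for $u$, taken componentwise. Choose $\zeta\in C_c^\infty(\operatorname{int}Q^{++})$ with $0\le\zeta\le1$, $\zeta=1$ on $Q^+$ and $|\nabla\zeta|\le C_\delta/\ell_Q$. Consider
$$z_h:=\zeta\,(\nabla^\perp P_Q-v_h)=\zeta\big((\nabla^\perp P_Q-u)-(v_h-u)\big).$$
Quasi everywhere on $K_h\cap Q^+$ we have $|z_h|=|\nabla P_Q|\ge|a_Q|-Cg_Q$. Testing the capacity with a multiple of $|z_h|$ and using (2.2), we obtain
$$c_Q\big((|a_Q|-Cg_Q)^+\big)^2\le\int_{Q^{++}}|u|^2d\mu+C_\delta\eta_Q^2 .$$
Together with (3.7), this gives
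$$\sqrt{c_Q}\,|a_Q|\le\Big(\int_{Q^{++}}|u|^2d\mu\Big)^{1/2}+C_\delta\eta_Q+C\sqrt{\kappa_0}\,g_Q .$$
We take the $\ell^2$ norm over $Q$ and use (3.6). ∎

## 4. The stability results relative to problem (1.1)

We first prove that ($\gamma$1) and ($\gamma$2) hold for divergence-free fields, with $2\mu$ in place of $\mu$.

**Proposition 4.1.** *Let $u_h\in H^1_0(\Omega_h,\mathbb R^2)$ be divergence-free, and assume that $u_h\rightharpoonup u$, possibly only along a subsequence. Then $u\in V_\mu$ and*
$$2\int|u|^2d\mu\le\liminf_{h\to\infty}\|\nabla(u_h-u)\|^2 .$$

*Proof.* By ($\gamma$1), $u\in V_\mu$. Put $d_h:=u_h-u$. For $\varphi\in C_c^\infty(D,\mathbb R^2)$, put $z_h:=(w_h-w)\varphi$. Since $\operatorname{div}d_h=0$, we have $\|\operatorname{curl}d_h\|=\|\nabla d_h\|$ and
$$\int\nabla d_h:\nabla z_h\,dx=\int\operatorname{curl}d_h\,\operatorname{curl}z_h\,dx\le\|\nabla d_h\|\,\|\operatorname{curl}z_h\| .$$
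By Lemma 2.3, the left-hand side tends to $\int u\cdot w\varphi\,d\mu$. Up to a term which tends to zero in $L^2$,
$$\operatorname{curl}z_h=\varphi_2\,\partial_1(w_h-w)-\varphi_1\,\partial_2(w_h-w).$$
So Lemma 2.4 gives $\|\operatorname{curl}z_h\|^2\to\frac12\int|w\varphi|^2d\mu$. Therefore
$$\int u\cdot w\varphi\,d\mu\le\Big(\frac12\int|w\varphi|^2d\mu\Big)^{1/2}\liminf_{h\to\infty}\|\nabla d_h\| .$$
By Theorem 2.2(ii), we may let $w\varphi$ tend to $u$ in $L^2(\mu)$. ∎

**Proposition 4.2.** *For every $u\in V_\mu$ there are $u_h\in\mathcal V(\Omega_h)$ such that $u_h\rightharpoonup u$ in $H^1_0(D,\mathbb R^2)$ and*
$$\|\nabla(u_h-u)\|^2\to2\int|u|^2d\mu .$$

*Proof.* We fix $\delta$, $\kappa_0$, $\ell$ and use the objects of Section 3.

*Step 1. A conjugate which is locally constant near $K_h$.* Let $Q_1,\dots,Q_N$ be the squares of $\mathcal Q$ which meet $\operatorname{supp}\nabla\Psi$. They are finitely many, and their union is a neighbourhood of this support. We write $\ell_i,a_i,b_i,c_i$ for the corresponding quantities.

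Let $\Xi_i$ be given by Lemma 3.1 with
$$E=K_h\cap Q_i^+,\qquad B=B_{Q_i},\qquad\kappa=\kappa_{i,h}:=\operatorname{cap}(E,B)+1/h,$$
and put $\Phi_i(x):=x-\Xi_i(x)$. By (3.7), $\kappa_{i,h}\le C\kappa_0$ for all $i$ when $h$ is large. We take $\kappa_0$ so small, depending on $\delta$, that (3.1) gives $|\Xi_i|\le\delta\ell_i/4$.

Let $\varphi_i$ be a smooth function with values in $[0,1]$, equal to $1$ on $(1+\delta)Q_i$ and supported in $(1+2\delta)Q_i$, with $|\nabla^k\varphi_i|\le C_\delta\ell_i^{-k}$ for $k=1,2$. Then $\varphi_i\circ\Phi_i$ equals $1$ on $Q_i$ and is supported in the interior of $Q_i^+$. It is therefore locally constant near the whole of $K_h$. So are the functions
$$\chi_i:=(\varphi_i\circ\Phi_i)\prod_{j<i}(1-\varphi_j\circ\Phi_j).$$
They satisfy $\chi_i\ge0$ and $\sum_i\chi_i\le1$, with equality on $\bigcup_iQ_i$. On $Q_i^+$ only boundedly many factors differ from $1$, and the corresponding squares have comparable sides. Hence (3.1) and (3.2) give
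$$\|\nabla\chi_i\|_{L^\infty}+\|\nabla^2\chi_i\|\le C_\delta/\ell_i. \tag{4.1}$$

We define
$$\psi_h:=\Big(1-\sum_i\chi_i\Big)\Psi+\sum_i\chi_i\,(\Psi\circ\Phi_i)\in H^2_{loc}(\mathbb R^2).$$
Each term of the second sum is locally constant near $K_h$. The same is true of the first term, because $1-\sum_i\chi_i$ vanishes near $\operatorname{supp}\nabla\Psi$. Thus $\nabla^\perp\psi_h$ belongs to the $H^1$ closure of $\mathcal V(\Omega_h)$.

*Step 2. Energy estimate.* We have $\psi_h-\Psi=\sum_i\chi_id_i$, where $d_i:=\Psi\circ\Phi_i-\Psi$. Since $\Phi_i(Q_i^+)\subset2Q_i$, estimates (3.1) and (3.8) give
$$\|d_i\|_{L^\infty(Q_i^+)}+\|\nabla d_i\|_{L^2(Q_i^+)}\le C\kappa_{i,h}\,\ell_i\,(|a_i|+b_i). \tag{4.2}$$
By the chain rule,
$$\nabla^2d_i+\nabla^2(a_i\cdot\Xi_i)=\Big[\nabla\Phi_i^T(\nabla^2\Psi\circ\Phi_i)\nabla\Phi_i-\nabla^2\Psi\Big]-\sum_{k=1}^2(\nabla\Psi\circ\Phi_i-a_i)_k\,\nabla^2(\Xi_i)_k .$$
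In $L^2(Q_i^+)$, the bracket is bounded by $C\kappa_{i,h}b_i$, by (3.1) and (3.8). The last sum is bounded by $C\sqrt{\kappa_{i,h}}\,b_i$, by (3.2) and (3.8). Combining this with (4.1) and (4.2), we obtain
$$\nabla^2(\chi_id_i)=-\chi_i\nabla^2(a_i\cdot\Xi_i)+R_i,$$
where $R_i$ is supported in $Q_i^+$ and
$$\|R_i\|\le C_\delta\sqrt{\kappa_0}\,\big(\sqrt{\kappa_{i,h}}\,|a_i|+b_i\big).$$

Since $\sum_i\chi_i\le1$, convexity and (3.2) give
$$\Big\|\sum_i\chi_i\nabla^2(a_i\cdot\Xi_i)\Big\|^2\le\sum_i\|\nabla^2(a_i\cdot\Xi_i)\|^2\le2\sum_i\kappa_{i,h}|a_i|^2 .$$
Put $A^2:=\sum_Qc_Q|a_Q|^2$ and $b^2:=\sum_Qb_Q^2$. The sums over $i$ are finite and $\limsup_h\kappa_{i,h}=c_i$. Using the bounded overlap of the squares $Q_i^+$, we conclude that
$$\limsup_{h\to\infty}\|\nabla^2(\psi_h-\Psi)\|\le\sqrt2\,A+C_\delta\sqrt{\kappa_0}\,(A+b).$$
In the same way, (4.1) and (4.2) give
$$\limsup_{h\to\infty}\|\nabla(\psi_h-\Psi)\|\le C_\delta\,\ell\,(A+b).$$

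*Step 3. Conclusion.* Let $\varepsilon>0$. We choose first $\delta$, then $\kappa_0$, and finally $\ell$ sufficiently small. By Step 2 and Lemma 3.3,
$$\limsup_{h\to\infty}\|\nabla(\nabla^\perp\psi_h-u)\|\le\sqrt2\,\|u\|_{L^2(\mu)}+\varepsilon,\qquad\limsup_{h\to\infty}\|\nabla^\perp\psi_h-u\|\le\varepsilon .$$
Mollification and a diagonal argument give $u_h\in\mathcal V(\Omega_h)$ with $u_h\rightharpoonup u$ and $\limsup_h\|\nabla(u_h-u)\|^2\le2\int|u|^2d\mu$. The opposite inequality is Proposition 4.1. ∎

The proof of (2.1) used only ($\gamma$1) and ($\gamma$2). Repeating it with Propositions 4.1 and 4.2, we obtain the following fact. If $(v_h)$ is the sequence given by Proposition 4.2 for $v\in V_\mu$, then, also along subsequences,
$$z_h\in V_h,\quad z_h\rightharpoonup z\qquad\Longrightarrow\qquad\int\nabla z_h:\nabla v_h\,dx\to a_\mu(z,v). \tag{4.3}$$

### 4.1. The Stokes problem

**Theorem 4.3.** *Let $D\subset\mathbb R^2$ be a bounded open set, and let $(\Omega_h)$ be a sequence of open subsets of $D$ which $\gamma$-converges to $\mu$. Let $f_h\to f$ strongly in $H^{-1}(D,\mathbb R^2)$. Let $u_h$ be the solution of (2.3) with datum $f_h$, and let $u$ be the solution of (2.4). Then $u_h\rightharpoonup u$ in $H^1_0(D,\mathbb R^2)$ and*
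$$\int|\nabla u_h|^2dx\to\int|\nabla u|^2dx+2\int|u|^2d\mu .$$
*Consequently, every sequence of Stokes problems in open subsets of $D$ has a subsequence which converges to a problem of the form (2.4). Conversely, every problem (2.4) with $\mu\in\mathcal M_0(D)$ is such a limit.*

*Proof.* The sequence $(u_h)$ is bounded in $H^1_0(D,\mathbb R^2)$. By Proposition 4.1, every weak limit point $u^*$ belongs to $V_\mu$. Given $v\in V_\mu$, we test (2.3) with the fields $v_h$ of Proposition 4.2. By (4.3), $a_\mu(u^*,v)=\langle f,v\rangle$. Hence $u^*=u$, and the whole sequence converges. Moreover,
$$\|\nabla u_h\|^2=\langle f_h,u_h\rangle\to\langle f,u\rangle=a_\mu(u,u).$$
The last two assertions follow from Theorem 2.2(i). ∎

In particular, suppose that the scalar Dirichlet problems in $\Omega_h$ converge to the Dirichlet problem in an open set $\Omega$. Then $X_\mu=H^1_0(\Omega)$ and the friction term vanishes. So $u_h$ converges strongly in $H^1$ to the Stokes flow in $\Omega$.

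For a general $\mu$, the theorem applies to data converging weakly in $L^2$. The resolvents therefore converge in the operator norm of $L^2$, and the Stokes eigenvalues converge to those of $a_\mu$.

### 4.2. The Navier–Stokes problem

Let $u_0\in L^2(D,\mathbb R^2)$ and $f\in L^2(0,T;H^{-1}(D,\mathbb R^2))$. Let $(V,a)$ be either $V_h$ with the Dirichlet form, or $V_\mu$ with $a_\mu$. We look for $u\in L^2(0,T;V)\cap L^\infty(0,T;L^2)$ such that
$$\int_0^T\Big[-\phi'\!\int u\cdot v\,dx+\phi\Big(a(u,v)-\int u\otimes u:\nabla v\,dx-\langle f,v\rangle\Big)\Big]dt=\phi(0)\int u_0\cdot v\,dx \tag{4.4}$$
for every $v\in V$ and $\phi\in C_c^1([0,T))$.

The classical two-dimensional theory [13], [18, Chapter III] uses only the Hilbert structure of $V$, its compact embedding in $L^2$, the antisymmetry of the convective term, and the inequality $\|v\|_{L^4}^2\le C\|v\|\,\|\nabla v\|$. It therefore gives a unique solution in both cases, together with the energy estimate.

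**Theorem 4.4.** *Assume that $\Omega_h$ $\gamma$-converges to $\mu$. Then the solution $u_h$ of (4.4) in $V_h$ converges to the solution $u$ of (4.4) in $V_\mu$, strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H^1_0)$.*

*Proof.* The energy estimate bounds $u_h$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$. The equation then bounds $\partial_tu_h$ in $L^2(0,T;V_h')$, uniformly in $h$. By the duality between $V_h$ and $V_h'$,
$$\int_0^{T-s}\|u_h(t+s)-u_h(t)\|^2dt\le Ms,$$
with $M$ independent of $h$ and $s$. By the Riesz–Kolmogorov theorem, a subsequence converges to some $u^*$ in $L^2(0,T;L^2)$, and in $L^2$ for almost every $t$. By interpolation it also converges in $L^2(0,T;L^4)$. Proposition 4.1 and Fatou's lemma give $u^*\in L^2(0,T;V_\mu)$.

Given $v\in V_\mu$, we write (4.4) for $u_h$ with the test fields $v_h$ of Proposition 4.2. The viscous term passes to the limit by (4.3), applied to $z_h=\int_0^T\phi\,u_h\,dt$. The convective term passes to the limit because $u_h\otimes u_h$ converges strongly in $L^1(0,T;L^2)$ and $\nabla v_h\rightharpoonup\nabla v$. The remaining terms are immediate. So $u^*$ solves (4.4) in $V_\mu$. By uniqueness $u^*=u$, and the whole sequence converges. ∎

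## References

[1] G. Allaire, Homogenization of the Navier–Stokes equations in open sets perforated with tiny holes, I and II, *Arch. Rational Mech. Anal.* 113 (1991), 209–259 and 261–298.

[2] H. C. Brinkman, A calculation of the viscous force exerted by a flowing fluid on a dense swarm of particles, *Appl. Sci. Res.* A1 (1947), 27–34.

[3] Y. Chen, J. Xiao, D. Yang, W. Yuan, Y. Zhang, Capacitary trapping and Brownian escape: a sharp Hardy principle for absorbing media, arXiv:2608.26663.

[4] D. Cioranescu, F. Murat, Un terme étrange venu d'ailleurs, in *Nonlinear Partial Differential Equations and their Applications, Collège de France Seminar*, Vols. II and III, Pitman, 1982.

[5] G. Dal Maso, A. Garroni, New results on the asymptotic behavior of Dirichlet problems in perforated domains, *Math. Models Methods Appl. Sci.* 4 (1994), 373–407.

[6] G. Dal Maso, U. Mosco, Wiener's criterion and Γ-convergence, *Appl. Math. Optim.* 15 (1987), 15–63.

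[7] G. Dal Maso, R. Toader, A capacity method for the study of Dirichlet problems for elliptic systems in varying domains, *Rend. Sem. Mat. Univ. Padova* 96 (1996), 257–277.

[8] G. Del Nin, B. Wu, Approximation of divergence-free vector fields vanishing on rough planar sets, arXiv:2409.09880.

[9] J.-M. Delort, Existence de nappes de tourbillon en dimension deux, *J. Amer. Math. Soc.* 4 (1991), 553–586.

[10] L. Desvillettes, F. Golse, V. Ricci, The mean-field limit for solid particles in a Navier–Stokes flow, *J. Stat. Phys.* 131 (2008), 941–967.

[11] F. Ebobisse, M. Ponsiglione, Stability of some unilateral free-discontinuity problems in two-dimensional domains, arXiv preprint, 2002.

[12] A. Giunti, R. M. Höfer, Homogenisation for the Stokes equations in randomly perforated domains under almost minimal assumptions on the size of the holes, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 36 (2019), 1829–1868.

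[13] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.

[14] V. A. Marchenko, E. Ya. Khruslov, *Homogenization of Partial Differential Equations*, Birkhäuser, 2006.

[15] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[16] S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, *Comm. Partial Differential Equations* 20 (1995), 1077–1104.

[17] V. Šverák, On optimal shape design, *J. Math. Pures Appl.* 72 (1993), 537–551.

[18] R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.

[19] A. Wannebo, Hardy inequalities, *Proc. Amer. Math. Soc.* 109 (1990), 85–95.
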